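\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\mathfrak k}
\newcommand{\be}{\mathfrak b}
\newcommand{\te}{\mathfrak t}
\newcommand{\es}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\co}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hot}{\operatorname{ht}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ov}{\overline}
\newcommand{\lb}{\lambda}
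\newcommand{\esi}{\varepsilon}
\newcommand{\sph}{\mathrm{sph}}

\begin{document}
\title{The equation $(\ad x)^4=0$ and the complexity of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Consider a simple algebraic group $G$ over an algebraically closed field $\bbk$ of characteristic zero, with Lie algebra $\g$, Borel subgroup $B$ and Weyl group $W$. The \emph{complexity} $c_G(M)$ of an irreducible $G$-variety $M$ is the least codimension of a $B$-orbit, and $M$ is \emph{spherical} if $c_G(M)=0$. The \emph{rank} $r_G(M)$ is the dimension of the $\Q$-span $\Lambda(M)$ of the weights of rational $B$-eigenfunctions on $M$. Panyushev proved that a nilpotent orbit $G{\cdot}x\subset\g$ is spherical exactly when $(\ad x)^4=0$, that is, when its height $\hot(x)$ is at most $3$ \cite{p94}. A classification-free proof for height $3$ is the main result of \cite{p03}.

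We show that the same equation computes the complexity of every nilpotent orbit $\co$, whatever its height. The set $\{x\in\ov\co\mid(\ad x)^4=0\}$ turns out to be irreducible (Theorem~\ref{flat}). Let $\co^\flat$ be its dense orbit. If $-1\in W$, then
\[
c_G(\co)=\dim\co-\dim\co^\flat,\qquad r_G(\co)=r_G(\co^\flat).
\]
Thus \emph{the complexity is the codimension of the locus $(\ad x)^4=0$}. For arbitrary $G$, if $d$ denotes this codimension, then
\[
c_G(\co)=d-\delta,\qquad r_G(\co)=r_G(\co^\flat)+\delta,\qquad 0\le\delta\le d/2,
\]
where $\delta$ is the dimension of the anti-self-dual part of $\Lambda(\co)$. Neither nilpotency nor homogeneity is needed. The same formulas hold for every Hamiltonian $G$-variety, with $\ov\co$ replaced by the closed cone over the image of the moment map (Theorem~\ref{main}).

As an application, we show that the weight monoid of any nilpotent orbit is saturated up to a factor $2$ if $-1\in W$ (Theorem~\ref{cov}). Conjecture~5.12 of \cite{p03} predicts that no factor is needed, and this fails (Example~\ref{ex-sat}).

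In Section~\ref{charp}, we remove the assumption on the characteristic. Panyushev's criterion holds for all nilpotent adjoint and coadjoint orbits \emph{in every characteristic}, provided that the height is read off from the optimal cocharacter. The complexity formula holds for the closures of all Hesselink strata, and hence for all nilpotent orbits in good characteristic (Theorem~\ref{allp}). For individual orbits in characteristic $2$ it can fail (Example~\ref{ex-two}).

The closest earlier results are the following. The existence of a largest spherical nilpotent orbit $\co_\sph$ and its dimension are in \cite{p99}. The complexity and rank of all nilpotent orbits in characteristic zero are computed, type by type, in \cite{p24}. It is also observed there that $\dim\co-c_G(\co)$ is the same for two comparable orbits of equal rank, which gives our formula when $-1\in W$ and $\co_\sph\subset\ov\co$. So for nilpotent orbits over $\bbk$ our contribution is the general formula and its uniform proof, rather than the individual values. Fowler and R\"ohrle \cite{fr} extended the sphericity criterion to good characteristic, case by case and with computer assistance; see also \cite{car}. In bad characteristic, Costantini \cite{cos} classified the spherical unipotent classes of the group. We know of no earlier treatment of $\g$ or $\g^*$ in that setting.

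Our arguments do not use the classification of nilpotent orbits. They do use, as inputs, the sphericity of orbits of height at most $3$ over $\bbk$ and \cite[Prop.\,2.3]{p03}. The induction along the Kostant cascade in Section~\ref{casc} is a geometric form of a method of Kostant \cite{ko1} and Joseph \cite{jo}. The main new step is Lemma~\ref{key}.

\smallskip
\emph{Notation.} We write $B=TU$, where $T$ is a maximal torus and $U$ is unipotent. The longest element of $W$ is $w_0$, and $\lb^*=-w_0\lb$. For a positive root $\beta$, we fix an $\tri$-triple $\{e_\beta,h_\beta,f_\beta\}$, and $f_J=\sum_{\beta\in J}f_\beta$. For a quasiaffine $G$-variety $X$, the set of $T$-weights of $U$-invariant regular functions is $\Gamma(X)$.

\section{On Hamiltonian varieties and the Kostant cascade}\label{casc}

For the sake of induction, $G$ is any connected reductive group in this section and the next. We identify $\g$ with $\g^*$ by an invariant form $\Phi$ that is positive definite on the cocharacters of $T$.

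Let $\theta$ be the highest root of a simple ideal of $\g$, and put $\{e,h,f\}=\{e_\theta,h_\theta,f_\theta\}$. The eigenspaces of $\ad h$ give a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_2=\bbk e$ and $\g_0=\bbk h\oplus\ka$, where $\ka$ is the centraliser of the triple. Let $K$ be the connected subgroup with Lie algebra $\ka$, and $B_K=B\cap K$. The \emph{cascade} $\cK=\cK(\g)$ is defined by $\cK(\g)=\{\theta\}\sqcup\cK(\ka)$, and it is empty for abelian $\g$. It consists of strongly orthogonal roots, and $w_0=\prod_{\beta\in\cK}s_\beta$, see \cite{ko1}. Hence
\begin{equation}\label{star}
\lb^*=\lb\ \text{ on }\ \Q\cK,\qquad \lb^*=-\lb\ \text{ on }\ \cK^\perp .
\end{equation}

Put $N=\exp(\g_1\oplus\g_2)$ and $R=\bbk^*\ltimes N$, where $\bbk^*$ acts through $\theta^\vee$. The number $n_\theta=\dim R$ depends only on the simple ideal containing $e$. Recursion thus attaches a number $n_\beta$ to each $\beta\in\cK$, and we set $n(J)=\sum_{\beta\in J}n_\beta$ for $J\subset\cK$. Set also
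\[
\g^\circ=\{x\in\g\mid\Phi(x,e)\ne0\},\qquad \cS=f+\ka+\g_1+\g_2=f+\rr^\perp ,
\]
where $\rr=\Lie R$. Since $\ad f:\g_1\to\g_{-1}$ is bijective and $[e,f]=h$, the action map
$N\times(\bbk^*f+\ka+\g_1+\g_2)\to\g^\circ$ is an isomorphism. As $\theta^\vee(t)f=t^{-2}f$, it follows that
\begin{equation}\label{cover}
R\times\cS\to\g^\circ\quad\text{is an \'etale double covering.}
\end{equation}
The linear projection $\cS\to\ka$ extends to an $R$-invariant morphism $\pi:\g^\circ\to\ka$, which is $K$-equivariant and homogeneous of degree $1$.

Let $X\subset\g$ be an irreducible closed $G$-stable subvariety. If $X$ meets $\g^\circ$, then
\[
X'=\ov{\pi(X\cap\g^\circ)}=\ov{\pi(X\cap\cS)}
\]
is an irreducible closed $K$-stable subvariety of $\ka$. We define $\cI(X)\subset\cK$ recursively. If $\g$ is simple, then $\cI(\{0\})=\varnothing$, and $\cI(X)=\{\theta\}\sqcup\cI(X')$ for $X\neq\{0\}$. (Such an $X$ spans $\g$, so it meets $\g^\circ$.) In general, $\cI(X)$ is the union of the sets attached to the closures of the projections of $X$ to the simple ideals. For example, $\cI(\g)=\cK$.

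\begin{lem}\label{I}
{\sf (i)} We have $\theta\in\cI(X)$ if and only if $X$ meets $\g^\circ$, and then $\cI(X)=\{\theta\}\sqcup\cI(X')$.

{\sf (ii)} If $X\subset Y$, then $\cI(X)\subset\cI(Y)$. Moreover, $\cI(\ov{\bbk X})=\cI(X)$.

{\sf (iii)} A general element of $X$ is $B$-conjugate to an element of $f_{\cI(X)}+\be$.
\end{lem}

\begin{proof}
Part (i) holds because $\pi$ does not change the components in the other ideals. Part (ii) reduces to simple $\g$ and $X\ne\{0\}$. There it follows by induction from $X'\subset Y'$ and $(\ov{\bbk X})'=\ov{\bbk X'}$.

If $\cI(X)=\varnothing$, then $X$ is central and (iii) is clear. Otherwise choose $\theta\in\cI(X)$. A general element of $X$ is $R$-conjugate to an element of $f+y+\g_1+\g_2$, with $y$ general in $X'$. Since $B_K$ fixes $f$ and preserves $\g_1+\g_2$, induction applies.
\end{proof}

A \emph{Hamiltonian $G$-variety} is a smooth irreducible $G$-variety $M$ with an invariant symplectic form and an equivariant moment map $\mu:M\to\g$. An adjoint orbit is an example, $\mu$ being the inclusion. Let $B^\flat\subset B$ be the subgroup generated by $U$ and the tori $\beta^\vee(\bbk^*)$, $\beta\in\cK$.

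\begin{prop}\label{ham}
Let $M$ be a Hamiltonian $G$-variety, $\cI=\cI(\ov{\mu(M)})$ and $d=\dim M-n(\cI)$. Then $\Lambda(M)=\Q\cI\oplus\Lambda^-$ with $\Lambda^-\subset\cK^\perp$. If $\delta=\dim\Lambda^-$, then
\[
c_G(M)=d-\delta\quad\text{and}\quad 0\le\delta\le d/2 .
\]
The least codimension of a $B^\flat$-orbit in $M$ is $d$.
\end{prop}

\begin{proof}
$1^o$. Suppose $\cI=\varnothing$. Then $\mu$ takes central values, so $(G,G)$, and with it $B^\flat$, acts trivially. Thus $G$ acts through a torus, $\Lambda(M)$ is orthogonal to all roots, and $\delta=\dim\Lambda(M)$ is the dimension of a general orbit. The orbits are isotropic because $\Phi(\mu(M),[\g,\g])=0$. Hence $\delta\le\frac12\dim M=d/2$.

$2^o$. Otherwise choose $\theta\in\cI$, and put $X=\ov{\mu(M)}$. Pulling back \eqref{cover}, we get an \'etale double covering $R\times\mu^{-1}(\cS)\to\mu^{-1}(\g^\circ)$. So the scheme $\mu^{-1}(\cS)$ is smooth, and its tangent space at a point $m$ is complementary to $\rr{\cdot}m$. Since $\cS=f+\rr^\perp$, this tangent space is also the symplectic orthogonal of $\rr{\cdot}m$. It is therefore non-degenerate.

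Let $M'$ be a component of $\mu^{-1}(\cS)$. It is a Hamiltonian $K$-variety with moment map $\pi\circ\mu$, and $R\times M'\to\mu^{-1}(\g^\circ)$ is finite and surjective. Hence $\dim M'=\dim M-n_\theta$, and the moment image of $M'$ is dense in $X'$. By Lemma~\ref{I}(i), $M$ and $M'$ have the same $d$.

The map $R\times M'\to\mu^{-1}(\g^\circ)$ is equivariant for the isogeny $B_K\ltimes R\to B$, which takes $B_K^\flat\ltimes R$ onto $B^\flat$. The orbits in the source are $R\times B_K{\cdot}m$, respectively $R\times B^\flat_K{\cdot}m$. So both least codimensions are the same for $M$ and $M'$. The rational eigenfunctions on $R\times M'$ are the products of a character of $R$ and a $B_K$-eigenfunction on $M'$. A finite surjective equivariant map preserves the $\Q$-span of the weights, as pull-backs and norms show. Thus $\Lambda(M)=\Q\theta\oplus\Lambda(M')$, where the weights of $K$ are placed in $\theta^\perp$. Induction completes the proof.
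\end{proof}

\noindent{\bf Remark.} In step $1^o$ we have $\delta=\dim\ov{\mu(M)}$. So in general $\delta$ is the dimension of the variety obtained from $\ov{\mu(M)}$ by repeating $X\mapsto X'$ for as long as possible.

\section{On the elements of height at most 3 in an invariant cone}

An \emph{invariant cone} is an irreducible closed subvariety of $\g$ that is stable under $G$ and under scalars. We keep the notation attached to $\theta$. The next lemma lifts elements of height at most $3$ through $\pi$.

\begin{lem}\label{key}
Let $y\in[\ka,\ka]$ satisfy $(\ad y)^4\g=0$. There is $x\in\cS\cap\ov{G{\cdot}(f+y)}$ with $\pi(x)=y$ and $(\ad x)^4=0$, which belongs to every invariant cone $Y$ that meets $\g^\circ$ and satisfies $y\in Y'$.
\end{lem}

\begin{proof}
$1^o$. Choose an $\tri$-triple $\{y^+,\eta,y\}$ in $\ka$ with $[\eta,y]=-2y$ (the zero triple if $y=0$). After conjugating by $K$, we may assume $\eta\in\te$. Let $\g\langle i,j\rangle$ be the $j$-eigenspace of $\eta$ in $\g_i$. It vanishes unless $|j|\le3$, and for $i=\pm2$ unless $j=0$. We call $i+j$ the \emph{total degree}. It is the grading of the triple $\{e+y^+,h+\eta,f+y\}$.

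Let $Y$ be as in the statement, and let $\Sigma=y+\mathfrak z_\ka(y^+)$ be the Slodowy slice in $\ka$. The set $K{\cdot}\Sigma$ is an open neighbourhood of $y$, so it meets the dense $K$-stable subset $\pi(Y\cap\cS)$ of $Y'$. Hence $Y$ meets $f+\Sigma+\g_1+\g_2$. Let $t\in\bbk^*$ act on $\g\langle i,j\rangle$ by $t^{2+i+j}$. This action preserves $Y$ and fixes $f$ and $y$. Its weights on $\mathfrak z_\ka(y^+)+\g_1+\g_2$ are non-negative, with zero weight space $\g\langle1,-3\rangle$. Letting $t\to0$, we find that
\begin{equation}\label{meets}
Y\ \text{ meets }\ f+y+\g\langle1,-3\rangle .
\end{equation}
The subspace of total degree $\ge4$ is $\g\langle1,3\rangle$, and it has the same dimension as $\g\langle1,-3\rangle$. If these spaces vanish, then $x=f+y$ has all the required properties. From now on, assume that they do not.

$2^o$. \emph{The space $\g\langle1,3\rangle$ is a single long root space.} The component of $y$ in the simple ideal containing $e$ has height $3$. By \cite[Prop.\,2.3(2)]{p03}, the connected centraliser of $\eta$ is transitive on the nonzero vectors of the $3$-eigenspace of $\eta$ in that ideal. So the roots of this eigenspace are all conjugate to a highest root, and any two distinct ones differ by a root. They are therefore long, and the Cartan integer of any two distinct ones is $1$. If $\gamma,\gamma'$ are roots of $\g\langle1,3\rangle$, then $\gamma-\theta$ is a root of $\g\langle-1,3\rangle$. Thus
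\[
\langle\gamma,\gamma'^\vee\rangle=\langle\gamma-\theta,\gamma'^\vee\rangle+\langle\theta,\gamma'^\vee\rangle=2,
\]
and $\gamma=\gamma'$. Write $\g\langle1,3\rangle=\bbk u$ and $\g\langle1,-3\rangle=\bbk v$. The weights of $u$ and $v$ are $\gamma$ and $\theta-\gamma$, and $\theta,\gamma$ generate a long root subsystem of type $\mathrm A_2$.

$3^o$. \emph{A subalgebra of type $\mathrm G_2$.} Let $\es_1$ and $\es_2$ be the spans of $\{e,h,f\}$ and $\{y^+,\eta,y\}$. Let $E\subset\g_1$ be the $4$-dimensional simple $\es_2$-module containing $u$ and $v$. For $a,b\in\g_1$, let $a\circ b$ be the $\ka$-component of $[a,[b,f]]\in\bbk h\oplus\ka$. This product is $\ka$-equivariant, and it is symmetric because $[a,b]\in\bbk e$.

For $a,b,c\in E$, consider $[a,[b,[c,f]]]$. Interchanging $b$ and $c$ alters it by a multiple of $a$, and interchanging $a$ and $b$ alters it by a multiple of $c$. We obtain an $\es_2$-homomorphism $S^3E\to\g_1/E$. The highest weights of the source are $9,5,3$, while all weights of the target are at most $2$. So this map is zero. Hence the span $\es_3$ of $E\circ E$ preserves $E$, and is a subalgebra.

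Up to a nonzero factor, $u\circ v=h_\gamma-\frac12h$, which acts on $u$ by $\frac32$. So $\es_3$ acts non-trivially on $E$. The highest weights of $S^2E$ are $6$ and $2$, and the weight $6$ does not occur in $\ka$. Therefore $\es_3$ is a simple $3$-dimensional $\es_2$-module. There is only one such submodule in $\mathfrak{gl}(E)$, so $\es_3$ maps isomorphically onto the image of $\es_2$ in $\mathfrak{gl}(E)$. It follows that
\[
\m=\es_1\oplus\es_3\oplus\bigl(E\oplus[f,E]\bigr)
\]
is a subalgebra of dimension $14$. The three summands are non-isomorphic simple $(\es_1\oplus\es_3)$-modules. Any nonzero ideal contains one of them, hence the last one, which generates $\m$. So $\m$ is simple, of type $\mathrm G_2$.

Write $y=y_1+y_0$, where $y_1\in\es_3$ acts on $E$ as $y$ does. Then $y_1\in\g\langle0,-2\rangle$. The element $y_0\in\ka$ centralises $E$ and $\es_1$, and hence $\m$. The components $\m(k)$ of total degree $k=-4,-2,0,2,4$ have dimensions $1,4,4,4,1$. This is twice the highest root grading of $\mathrm G_2$. So $\m(0)\simeq\mathfrak{gl}_2$, and $\m(-2)$ is the space of binary cubics.

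$4^o$. For $t\in\bbk$, put $x_t=f+y+tv$ and $z_t=x_t-y_0\in\m(-2)$. The quartic $Q(z)=\Phi((\ad z)^4u,u)$ is a relative invariant of $\m(0)$ on $\m(-2)$. Since $y_0$ centralises $\m$, comparison of bidegrees gives
\[
Q(z_t)=\Phi((\ad x_t)^4u,u)=q_0+q_2t^2,
\]
where $q_0=\Phi((\ad(f+y))^4u,u)$ and $q_2=\Phi((\ad(f+v))^4u,u)$. Here $q_0\neq0$, because $(\ad(f+y))^4$ maps total degree $4$ bijectively onto total degree $-4$. Also $q_2\ne0$, because $f+v$ is principal nilpotent in the $\mathfrak{sl}_3$ with simple roots $-\theta,\theta-\gamma$, and $u$ is a lowest root vector there. So $Q$ is a nonzero multiple of the discriminant, and $Q(z_t)$ has exactly two zeros $\pm t_0$.

We take $x=x_{t_0}$. It has total degree $-2$, and the extreme total degrees $\pm4$ are one-dimensional. Hence $Q(z_{t_0})=0$ means that $(\ad x)^4=0$.

Finally, $x\in\ov{G{\cdot}x_t}$ for every $t$. Indeed, $\theta^\vee(-1)$ takes $x_{-t_0}$ to $x$. If $t\ne\pm t_0$, then $z_t$ has a dense orbit in $\m(-2)$ under the connected group with Lie algebra $\m(0)$, and this group fixes $y_0$. Taking $t=0$ gives $x\in\ov{G{\cdot}(f+y)}$, and \eqref{meets} gives $x\in Y$.
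\end{proof}

\noindent{\bf Remark.} A subalgebra of type $\mathrm G_2$ is attached to one particular orbit of height $3$ in \cite[Sect.\,4]{p03}.

\smallskip
We shall use Bessel's inequality in the following form. If $J$ is a set of pairwise orthogonal roots and $\gamma$ is a root, then
\begin{equation}\label{bessel}
\sum_{\beta\in J}|\langle\gamma,\beta^\vee\rangle|\le\sum_{\beta\in J}\langle\gamma,\beta^\vee\rangle\langle\beta,\gamma^\vee\rangle\le4,
\end{equation}
and the last inequality is strict unless $\gamma\in\Q J$.

\begin{thm}\label{flat}
Let $G$ be simple and let $X\subset\g$ be an invariant cone. Then $X^\flat=\{x\in X\mid(\ad x)^4=0\}$ is the closure of a single orbit. Moreover,
\[
\cI(X^\flat)=\cI(X),\qquad\dim X^\flat=n(\cI(X)),\qquad\Lambda(X^\flat)=\Q\cI(X).
\]
\end{thm}

\begin{proof}
$1^o$. We first show, for any reductive $G$ and any invariant cone $X$, that there is $x\in X$ such that
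\begin{itemize}
\item[(a)] $x\in\ov{G{\cdot}f_\cK}$ and $(\ad x)^4=0$;
\item[(b)] $x$ lies in every invariant cone $Y$ with $\cI(Y)\supset\cI(X)$;
\item[(c)] $\cI(\ov{G{\cdot}x})=\cI(X)$.
\end{itemize}
If $\cI(X)=\varnothing$, take $x=0$. Otherwise choose $\theta\in\cI(X)$, and let $y\in X'$ be the element provided by induction for $K$. Put $\cK'=\cK\setminus\{\theta\}$. By \eqref{bessel} for $J=\cK$, the eigenvalues of $\sum_{\beta\in\cK'}h_\beta$ on $\g_{\pm1}$ lie between $-3$ and $3$. So $(\ad f_{\cK'})^4$ vanishes on $\g_{\pm1}$. The same is true of $(\ad y)^4$, since $y\in\ov{K{\cdot}f_{\cK'}}$. Also $(\ad y)^4$ vanishes on $\ka$ and on $e,h,f$. Thus Lemma~\ref{key} applies; let $x$ be the element it gives.

Property (a) holds because $f+y\in\ov{K{\cdot}f_\cK}$. If $\cI(Y)\supset\cI(X)$, then $Y$ meets $\g^\circ$ and $\cI(Y')\supset\cI(X')$. Hence $y\in Y'$ and $x\in Y$. This proves (b), and in particular $x\in X$. Finally, $(\ov{G{\cdot}x})'\supset\ov{K{\cdot}y}$, so Lemma~\ref{I} gives
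\[
\cI(X)\supset\cI(\ov{G{\cdot}x})\supset\{\theta\}\sqcup\cI(\ov{K{\cdot}y})=\cI(X).
\]

$2^o$. Now let $G$ be simple. An orbit $\co$ of height at most $3$ is spherical (\cite{p94}, \cite[Thm.\,3.3]{p03}). Proposition~\ref{ham} then forces $d=\delta=0$, that is,
\begin{equation}\label{dimsph}
\dim\co=n(\cI(\ov\co)),\qquad\Lambda(\co)=\Q\cI(\ov\co).
\end{equation}
Let $\co\subset X^\flat$ be any orbit. Let $x$ and $x_1$ be the elements given by $1^o$ for $X$ and for $\ov\co$. By (c) and \eqref{dimsph}, $\dim G{\cdot}x_1=\dim\co$, so $x_1\in\co$. Since $\cI(\ov\co)\subset\cI(X)=\cI(\ov{G{\cdot}x})$, property (b) for $x_1$ gives $\co\subset\ov{G{\cdot}x}$. Hence $X^\flat=\ov{G{\cdot}x}$. The three formulas follow from (c) and \eqref{dimsph}.
\end{proof}

\section{Complexity and regular functions}

From now on, $G$ is simple.

\begin{thm}\label{main}
Let $M$ be a Hamiltonian $G$-variety, for instance an adjoint orbit. Then $\{x\in\ov{\bbk\,\mu(M)}\mid(\ad x)^4=0\}$ is the closure of a single orbit $\co^\flat$. Put
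\[
d=\dim M-\dim\co^\flat,\qquad\delta=\dim\{\lb\in\Lambda(M)\mid\lb^*=-\lb\}.
\]
\begin{itemize}
\item[{\sf (i)}] We have $c_G(M)=d-\delta$ and $r_G(M)=r_G(\co^\flat)+\delta$, with $0\le\delta\le d/2$.
\item[{\sf (ii)}] The space $\Lambda(M)$ is stable under $\lb\mapsto\lb^*$, and its self-dual part is $\Lambda(\co^\flat)$.
\item[{\sf (iii)}] The least codimension of a $B^\flat$-orbit in $M$ is $d$.
\item[{\sf (iv)}] If $-1\in W$, then $c_G(M)=d$ and $r_G(M)=r_G(\co^\flat)$. In particular, $c_G(M)$ is even.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{I}(ii), $\ov{\mu(M)}$ and the invariant cone $\ov{\bbk\,\mu(M)}$ have the same set $\cI$. Theorem~\ref{flat} provides $\co^\flat$, with $\dim\co^\flat=n(\cI)$ and $\Lambda(\co^\flat)=\Q\cI$. Parts (i)--(iii) now follow from Proposition~\ref{ham} and \eqref{star}. If $-1\in W$, then $\lb^*=\lb$ for all $\lb$, so $\delta=0$.
\end{proof}

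For a nilpotent orbit $M=\co$ we have $\ov{\bbk\,\mu(M)}=\ov\co$, and we obtain the formulas of the Introduction. Panyushev's criterion is the case $d=0$ of the inequalities $d/2\le c_G(\co)\le d$. Part (ii) has the following refinement for regular functions.

\begin{thm}\label{cov}
Let $\co$ be an adjoint orbit and let $\lb\in\Lambda(\co)$ be a dominant integral weight. Then $\lb+\lb^*\in\Gamma(\ov\co)$. In particular, $2\lb\in\Gamma(\ov\co)$ if $-1\in W$.
\end{thm}

\begin{proof}
We use the Lipsman--Wolf construction, cf.\ \cite{ko2}. Take $G$ simply connected. Let $v$ and $v^*$ be highest weight vectors in the simple module $V_\lb$ and in its dual. Let $F\in\bbk[\g]$ be the initial form at $1\in G$ of the function $\varphi(g)=\langle v^*,gv\rangle$. Under conjugation, $\varphi$ is a $B$-eigenfunction of weight $\lb+\lb^*$, and so is $F$. The left-invariant vector field of $\xi\in\be$ multiplies $\varphi$ by a scalar, so it does not lower the order of vanishing at $1$. Hence $\partial_\xi F=0$, and $F$ is a nonzero function on $\g/\be$.

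Lemma~\ref{I}(iii) for $X=\g$ gives $F(f_\cK)\neq0$. Write $\lb+\lb^*=\sum_{\beta\in\cK}m_\beta\beta$. Since $\cK$ is linearly independent, $T$-equivariance gives
\[
F\Bigl(\sum_{\beta\in\cK} t_\beta f_\beta\Bigr)=F(f_\cK)\prod_{\beta\in\cK} t_\beta^{m_\beta}.
\]
By Proposition~\ref{ham} and \eqref{star}, $m_\beta=0$ for $\beta\notin\cI=\cI(\ov\co)$. Thus $F$ is a nonzero constant on $f_\cI+\be$, and this set meets $\ov\co$ by Lemma~\ref{I}(iii).
\end{proof}

\section{On nilpotent orbits in arbitrary characteristic}\label{charp}

Let $G_\Z$ be the Chevalley group scheme of $G$, of any isogeny type. Let $V_\Z$ be $\Lie G_\Z$ or its dual, viewed as a lattice in $\g$ by means of the Killing form. Let $\F$ be algebraically closed of characteristic $p>0$, and put $V=V_\Z\otimes\F$. When acting on $V$, the letters $G,B,T,U$ denote the groups over $\F$. An element $x\in V$ is \emph{nilpotent} if $0\in\ov{G{\cdot}x}$. The letter $\co$ still denotes a nilpotent orbit over $\bbk$.

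The dominant characteristic $h_\co$ of $\co$ defines a grading of $V_\Z$ and a parabolic subgroup $P_\Z$. The collapsing $G_\Z\ast_{P_\Z}V_\Z\langle{\ge}2\rangle\to V_\Z$ is proper, and its source is integral. Let $A_\co$ be the coordinate ring of its image. This is a finitely generated domain with $A_\co\otimes\bbk=\bbk[\ov\co]$. Its $\F$-points form the irreducible closed subvariety
\[
X_\co=G{\cdot}V\langle{\ge}2\rangle\subset V .
\]
In other words, $X_\co$ is the zero set of all integral polynomials vanishing on $\co$. We write $X_\sph$ for $X_{\co_\sph}$, where $\ov{\co_\sph}=\g^\flat$.

Given a nilpotent $x\in V$, consider the rational cocharacters of $G$ for which $x$ has only components of degree $\ge2$. Those of least norm are conjugate to each other \cite{ke}. By Clarke and Premet \cite{cp}, they are conjugate to $h_\co$ for a unique $\co=\co(x)$. The elements with $\co(x)=\co$ form a Hesselink stratum, which is dense in $X_\co$. We define
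\[
\hot(x)=\hot(\co(x)).
\]
In characteristic zero, the same recipe gives $\co(x)=G{\cdot}x$ and the usual height. If $p$ is good and $V=\Lie G$, then each stratum is a single orbit \cite{pr}, and this is the height used in \cite{fr}.

We need two general facts. First, a spherical variety has finitely many $B$-orbits, in any characteristic \cite{kn}. Second, let $A$ be a finitely generated commutative algebra over $\Z$ or over a field, acted on by a Chevalley group, and let $\mathfrak J$ be an invariant ideal. Then
\begin{equation}\label{power}
\text{$A^U$ is finitely generated, and each element of $(A/\mathfrak J)^U$ has a power that lifts to $A^U$.}
\end{equation}
This is power reductivity \cite{fk}, applied to $A^U=(A\otimes\Z[G]^U)^G$. For an irreducible affine $G$-variety $X$, let $C(X)$ be the rational cone spanned by $\Gamma(X)$.

The next lemma is of a familiar kind; compare \cite{kr} for homogeneous spaces.

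\begin{lem}\label{spec}
The varieties $X_\co$ and $\ov\co$ have the same dimension, cone $C$, rank and complexity.
\end{lem}

\begin{proof}
Put $A=A_\co$ and $\bar A=(A/pA)_{\rm red}$, so that $\F[X_\co]^U=\bar A^U\otimes\F$. Since $A$ is torsion-free, $A^U/pA^U$ embeds in $A/pA$. Hence $A^U/pA^U\to\bar A^U$ has nilpotent kernel. By \eqref{power}, its image contains a power of every element. Both $A$ and $A^U$ are finitely generated domains containing $\Z$, so their nonempty fibres over $\Z$ have constant dimension. Thus $\dim X_\co=\dim\co$ and $\dim\F[X_\co]^U=\dim\bbk[\ov\co]^U$. We also get $C(X_\co)\subset C(\ov\co)$.

Conversely, let $0\ne\lb\in\Gamma(\ov\co)$. The ring $D=\bigoplus_{n\ge0}A^U_{n\lb}$ is finitely generated, $D_0=\Z$, and every $D_n$ is a nonzero free abelian group. So $D/pD$ is infinite-dimensional, and one of its homogeneous generators of positive degree is not nilpotent. Hence $\lb\in C(X_\co)$.

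For an irreducible affine variety, the rank is $\dim C$, and the sum of rank and complexity is the dimension of the algebra of $U$-invariants. This gives the last two equalities.
\end{proof}

For a standard Levi subgroup $L$, let $E_L\subset V_\Z$ be the sum of the weight spaces of the dominant roots of the simple factors of $L$. Each factor contributes its highest root, and also its highest short root if it has two root lengths. In characteristic zero, the following normal form amounts to the description of spherical orbits by orthogonal simple roots in \cite{p99}. The passage to a Levi subgroup in which $x$ is distinguished is also used in \cite{fr}.

\begin{prop}\label{normal}
For a nilpotent $x\in V$, the following are equivalent:
{\rm (a)} $G{\cdot}x$ is spherical;
{\rm (b)} $G{\cdot}x$ meets $E_L\otimes\F$ for some $L$;
{\rm (c)} $x\in X_\sph$.
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Let $S$ be a maximal torus of the reduced stabiliser $G_x$, and let $L=Z_G(S)$. After conjugation, $S\subset T$ and $L=Z_G(\nu)$ for a dominant cocharacter $\nu$ of $S$. If $x_1,x_2\in V^S$ and $bx_1=x_2$ with $b\in B$, then $\lim_{t\to0}\nu(t)b\nu(t)^{-1}\in B\cap L$ also takes $x_1$ to $x_2$. So $B\cap L$ has finitely many orbits in $L{\cdot}x$, and $H=(L_x)^0$ has an open orbit in $L/(B\cap L)$.

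The maximal torus $S$ of $H$ is central in $L$. Hence $H=S\times H_u$ with $H_u$ unipotent, and $\dim H_u\ge\dim L/(B\cap L)$. Thus $H_u$ is a maximal unipotent subgroup of $L$, and we may assume that it is $U\cap L$. The weights occurring in $x$ are then $L$-dominant weights of $V^S$, that is, dominant roots of $L$ or zero. The component of weight zero lies in $\ov{T{\cdot}x}$, so it is nilpotent. Being $T$-fixed, it has a closed $G$-orbit, so it vanishes.

(b)$\Rightarrow$(c). It suffices to show that $E_L\otimes\bbk\subset\g^\flat$. If a simple factor of $L$ has two dominant roots, then their difference is a root. So over $\bbk$ any nonzero combination of the two root vectors is conjugate in that factor to a root vector. Hence every element of $E_L\otimes\bbk$ is conjugate to $\sum_{\alpha\in J}e_\alpha$, where $J$ consists of pairwise orthogonal simple roots. Its characteristic is $\sum_{\alpha\in J}h_\alpha$. The roots in $\Q J$ are those of $\pm J$, so \eqref{bessel} shows that its height is at most $3$.

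(c)$\Rightarrow$(a). By Lemma~\ref{spec}, $X_\sph$ is spherical, so it has finitely many $B$-orbits.
\end{proof}

\begin{thm}\label{allp}
Let $p$ be any prime, and let $V$ be $\Lie G$ or its dual.
\begin{itemize}
\item[{\sf (i)}] The union of the spherical orbits in $X_\co$ is $X_{\co^\flat}$. If $d$ is its codimension and $\delta$ is as in Theorem~\ref{main} for $M=\co$, then
\[
c_G(X_\co)=d-\delta,\qquad r_G(X_\co)=r_G(X_{\co^\flat})+\delta .
\]
\item[{\sf (ii)}] The orbit of a nilpotent element $x\in V$ is spherical if and only if $\hot(x)\le3$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Proposition~\ref{normal}, the union in question is $X_\co\cap X_\sph$. It contains $Z=X_{\co^\flat}$. Let $Y$ be one of its irreducible components. By \eqref{power} and Lemma~\ref{spec}, $C(Y)\subset C(\ov\co)\cap C(\g^\flat)$. Since $C(\g^\flat)\subset\Q\cK$, this intersection consists of self-dual dominant elements of $\Lambda(\co)$. These lie in $\Lambda(\co^\flat)$ by Theorem~\ref{main}(ii), and hence in $C(\ov{\co^\flat})$ by Theorem~\ref{cov}. Thus $C(Y)\subset C(Z)$.

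Suppose $Y\not\subset Z$. Then the ideal of $Z$ in $\F[Y\cup Z]$ contains a $B$-eigenfunction $\varphi\ne0$, whose weight lies in $C(Y)$. A positive multiple of this weight is the weight of an eigenfunction $\psi\neq0$ on $Z$. By \eqref{power}, suitable powers of $\varphi$ and $\psi$ extend to eigenfunctions of one and the same weight on $X_\sph$. Both are nonzero, and exactly one of them vanishes on $Z$. This is impossible, because $B$ has a dense orbit in $X_\sph$. Hence $X_\co\cap X_\sph=Z$. The formulas follow from Theorem~\ref{main} and Lemma~\ref{spec}.

(ii) Put $\co=\co(x)$, so that $x\in X_\co$. If $\hot(x)\le3$, then $X_\co\subset X_\sph$ and $G{\cdot}x$ is spherical. Conversely, if $G{\cdot}x$ is spherical, then $x\in X_{\co^\flat}$ by (i). The definition of $\co(x)$ gives $\|h_\co\|\le\|h_{\co^\flat}\|$. On the other hand, $\co^\flat\subset\ov\co$, so some element of $\co^\flat$ has only components of degree $\ge2$ for $h_\co$. The cocharacters of least norm for this element are conjugate to $h_{\co^\flat}$. Therefore $h_\co$ is one of them, and $\co=\co^\flat$.
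\end{proof}

\section{Examples}

\begin{ex}
Let $\g=\mathfrak{sp}_{2n}$. The orbits of height at most $3$ have partitions $(2^m,1^{2n-2m})$ and dimensions $m(2n-m+1)$. If $\co$ consists of nilpotent matrices of rank $k$, then $\co^\flat$ corresponds to $m=\min(k,n)$. Hence
\[
c_G(\co)=\dim\co-m(2n-m+1).
\]
The sum of $k$ copies of $\bbk^{2n}$ is a Hamiltonian variety whose moment image consists of the matrices of rank at most $k$. It has the same $\co^\flat$, so its complexity is $2nk-m(2n-m+1)$.
\end{ex}

\begin{ex}
The bound $\delta\le d/2$ is attained. For the principal nilpotent orbit of $\mathfrak{sl}_3$, the orbit $\co^\flat$ is the minimal one and $d=6-4=2$. The complexity is $1$, so $\delta=1$.
\end{ex}

\begin{ex}\label{ex-sat}
The factor $2$ in Theorem~\ref{cov} cannot be dropped, even for $\lb\in\Z\Gamma(\co)$. Let $G=SO_7$ and $\co=G{\cdot}x$, where $x$ has partition $(5,1,1)$. By Frobenius reciprocity, $\lb\in\Gamma(\co)$ if and only if $G_x$ fixes a nonzero vector of $V_\lb$. The reductive part $S(O_1\times O_2)$ of $G_x$ fixes no nonzero vector of $\bbk^7$, so $\esi_1\notin\Gamma(\co)$. However, $G_x$ acts trivially on the line $\wedge^3\ker x\subset\wedge^3\bbk^7$. It also fixes $x\wedge x^3\neq0$, which lies in the kernel of the bracket $\wedge^2\g\to\g$. Both $\wedge^3\bbk^7$ and this kernel are simple, with highest weights $\esi_1+\esi_2+\esi_3$ and $2\esi_1+\esi_2+\esi_3$. Thus $\esi_1\in\Z\Gamma(\co)$, and $\Gamma(\co)$ is not saturated.
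\end{ex}

\begin{ex}\label{ex-two}
In Theorem~\ref{allp}(i), strata cannot be replaced by orbits. Let $G=Sp_6$, $p=2$ and $V=\Lie G$. Let $P$ be the stabiliser of an isotropic plane, with Levi subgroup $L=GL_2\times SL_2$. The short root vectors generate a $G$-stable ideal. It meets the nilradical of $\Lie P$ in a $P$-module $E$ with weights $\esi_1\pm\esi_3$, $\esi_2\pm\esi_3$ and $\esi_1+\esi_2$. The quotient of $E$ by the last weight space is the space of $2\times2$ matrices, in which $B\cap L$ has a dense orbit. Hence $c_G(G{\cdot}E)\le c_G(G\ast_PE)\le1$.

Let $x=e_{\esi_1-\esi_3}+e_{\esi_2+\esi_3}$. Then $P{\cdot}x$ consists of all elements of $E$ with invertible matrix. Since the image of $x^2$ is the isotropic plane, $G_x\subset P$ and $\dim G{\cdot}x=7+5=12$. In a Levi subalgebra $\mathfrak{gl}_3$, the element $x$ is principal nilpotent, and its orbit there is not spherical. The first paragraph of the proof of Proposition~\ref{normal} applies to any torus of $G_x$, and shows that $G{\cdot}x$ is not spherical either. Thus $c_G(G{\cdot}x)=1$. The remaining nonzero elements of $E$ are conjugate to $e_{\esi_1+\esi_2}$, whose orbit is spherical of dimension $8$. So the spherical locus of $\ov{G{\cdot}x}$ has codimension $4$, while the complexity is $1$.
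\end{ex}

\end{document}
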